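# Gustafson's multilateral $A_{n-1}$ series without integrality conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlosser summed a very-well-poised ${}_8\psi_8$ series of type $A$ in which an upper and a lower parameter have quotient $q$. Rosengren extended this to any number of pairs whose quotients are nonnegative integer powers of $q$. We remove the integrality hypothesis. With $p$ arbitrary extra pairs, the series equals an explicit finite combination of balanced $p$-fold series. It also equals a single $p$-fold contour integral. The same method gives a two-term transformation between fully bilateral series of different dimensions, and a Sears–Slater transformation.

## 1. Notation and previous results

Fix $0<|q|<1$. We write $(a)_k=(a;q)_k$, $\theta(x)=(x,q/x)_\infty$ and $\mathbb N=\{0,1,\dots\}$, and we read $a/bc$ as $a/(bc)$. Recall that
$$\theta(qx)=\theta(1/x)=-\theta(x)/x.$$
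For a vector $u$, put $\Delta(u)=\prod_{i<j}(u_j-u_i)$. The capital letter $U$ denotes the product of its coordinates, $u_I$ is the subvector indexed by $I$, and $U_I=\prod_{i\in I}u_i$. For an integer vector $y$, $|y|$ is the sum of its coordinates.

Let $n\ge1$, $p\ge0$, $s=n+p$, $a,b\in(\mathbb C^*)^s$ and $z\in(\mathbb C^*)^n$. We study
$$
S_N(a,b;z)=\sum_{\substack{y\in\mathbb Z^n\\ |y|=N}}\frac{\Delta(zq^y)}{\Delta(z)}\prod_{i=1}^s\prod_{k=1}^n\frac{(a_iz_k)_{y_k}}{(b_iz_k)_{y_k}},
$$
together with
$$S(z)=S_0(a,b;z),\qquad \Psi(z;t)=\sum_{N\in\mathbb Z}S_N(a,b;z)\,t^N.$$
For $n=2$, $S$ is the general very-well-poised ${}_{2s+2}\psi_{2s+2}$ with its standard argument. Put
$$
\rho=q^{1-n}B/A,\qquad K=\prod_{i,j=1}^s(b_i/a_j)_\infty,\qquad \Pi(u)=\prod_{j,k}(qu_j/u_k)_\infty,
$$
$$
\Omega(x)=\prod_{i=1}^s(b_ix,q/a_ix)_\infty,\qquad Q(x)=\prod_{i=1}^s(b_ix,1/a_ix)_\infty,\qquad G(z)=\frac{\Pi(z)}{\prod_{k}\Omega(z_k)}.
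$$
The product $\Pi$ includes the factors with $j=k$. We assume that the $z_k$ are distinct and that $\Omega(z_k)\ne0$, so that all terms of the series are defined.

The best previous results known to me are the following.

* **The case $p=0$.** Gustafson [5, Theorems 1.15 and 1.17] summed $S$ and $\Psi$. His second formula, restated in [10, Theorem 4.5], is
$$
\Psi(z;t)=K\,G(z)\,\frac{\theta(AZt)}{(t,\rho/t)_\infty}\qquad(s=n,\ \ |\rho|<|t|<1).\tag{1}
$$
* **The case $p=1$, $a_s=qb_s$.** This is Schlosser's extension [14] of Shukla's ${}_8\psi_8$ sum.
* **Any $p$, with $a_i=q^{m_i}b_i$ and $m_i\in\mathbb N$ for all $i>n$.** Rosengren [12, Theorem 3.1] reduced $S$ to a terminating $p$-fold sum. His theorem contains Schlosser's.
* **Unilateral and terminating cases.** Kajihara [8] found transformations between series of different dimensions. Elliptic analogues of the terminating transformation appear in [9, 13].

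For arbitrary parameters and $n=2$ there are the classical transformations of Sears and Slater [4, Ch. 5]. There is also M. Jackson's expansion [7] of a ${}_8\psi_8$ into three balanced ${}_4\phi_3$ series, from which Shukla obtained his sum. The multivariable Slater formulas of Ito and Noumi [6] concern sums over all of $\mathbb Z^n$, without the constraint $|y|=0$.

Finally, Dimofte, Gaiotto and Paquette [2, §8.3] predicted on physical grounds an equality of Dirichlet and Neumann half-indices for Aharony duality, and checked it by series expansion in examples. It has the shape of (4) below, and that shape should be credited to them. I have not translated their fugacity conventions, and I know of no earlier proof for general $n$ and $p$.

## 2. New results

For a $p$-element set $I\subseteq\{1,\dots,s\}$ with complement $J$, and for $\nu\in\mathbb N^I$, define
$$
C_I=\frac{\prod_{j\in J}\prod_{i=1}^s(b_j/a_i)_\infty\ \prod_{i\in I}\prod_{k=1}^n\theta(b_iz_k)}{\prod_{i\in I,\,j\in J}(b_j/b_i)_\infty},
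$$
$$
R_I(\nu)=\frac{\Delta(b_Iq^\nu)}{\Delta(b_I)}\prod_{i\in I}\prod_{j=1}^s\frac{(b_i/a_j)_{\nu_i}}{(qb_i/b_j)_{\nu_i}}.
$$

**Theorem 1.** Let $|\rho|<1$ and $b_i/b_j\notin q^{\mathbb Z}$ for $i\ne j$. Then
$$
S(z)=\frac{G(z)}{(q,\rho)_\infty}\sum_{|I|=p}C_I\,(q^{1-n}B_JZ,\ qB_I/AZ)_\infty\sum_{\nu\in\mathbb N^I}R_I(\nu)\frac{(q^n/B_JZ)_{|\nu|}}{(qB_I/AZ)_{|\nu|}}\,q^{|\nu|},\tag{2}
$$
where a quotient $(c)_\infty/(c)_N$ is read as $(cq^N)_\infty$. Moreover, for $|\rho|<|t|<\min(1,|\rho/q|)$,
$$
\Psi(z;t)=\frac{G(z)}{(t,\rho/t)_\infty}\sum_{|I|=p}C_I\,\theta(AZt/B_I)\sum_{\nu\in\mathbb N^I}R_I(\nu)\,(qt/\rho)^{|\nu|}.\tag{3}
$$

No integrality condition is imposed on the quotients $a_i/b_j$. Rosengren's theorem is a case in which only one $C_I$ is nonzero and the corresponding series terminates (§7). For $p=1$, (2) writes the general $A_{n-1}$ ${}_8\psi_8$ as a sum of $n+1$ balanced ${}_{n+2}\phi_{n+1}$ series, which is a multivariable analogue of M. Jackson's expansion.

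The next theorem replaces the $\binom sp$ terms by one integral. The condition $K\neq0$ says that the sets
$$P_-=\{q^k/a_i:k\in\mathbb N,\ 1\le i\le s\},\qquad P_+=\{q^{-k}/b_i:k\in\mathbb N,\ 1\le i\le s\}$$
are disjoint. In that case let $\mathcal C$ be a cycle with winding number $1$ about $P_-\cup\{0\}$ and $0$ about $P_+$. A circle together with finitely many small circles will do. If $|b_i|<1<|a_i|$ for all $i$, one can take the unit circle. Put
$$
d\omega_z(x)=\frac{(q)_\infty^p}{p!}\prod_{l\ne m}(x_l/x_m)_\infty\prod_{l=1}^p\frac{\prod_{k=1}^n\theta(z_k/x_l)}{Q(x_l)}\,\frac{dx_l}{2\pi\mathrm i\,x_l}.
$$

**Theorem 2.** If $K\ne0$ and $|\rho|<|t|<1$, then
$$
\Psi(z;t)=\frac{K\,G(z)}{(t,\rho/t)_\infty}\int_{\mathcal C^p}\theta(AZXt)\,d\omega_z(x),\tag{4}
$$
$$
S(z)=\frac{K\,G(z)}{(q,\rho)_\infty}\int_{\mathcal C^p}(q^{1-n}BZX,\ q/AZX)_\infty\,d\omega_z(x).\tag{5}
$$

When $\rho=q$ there is a transformation with one bilateral series on each side.

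**Theorem 3.** Let $p\ge1$, $w\in(\mathbb C^*)^p$, $B=q^nA$ and $W=AZ$. Put $v=(1/z_1,\dots,1/z_n,w_1,\dots,w_p)$. Assume that none of $v_i/v_j$ $(i\ne j)$, $v_i/a_j$, $v_i/b_j$ lies in $q^{\mathbb Z}$. Suppose that, for some constants $\mu,\kappa$ and all $x$,
$$
\mu\prod_{i=1}^s\theta(a_ix)+\kappa\,x^n\prod_{i=1}^s\theta(b_ix)=\prod_{i=1}^s\theta(v_ix).\tag{6}
$$
Then for every $N\in\mathbb Z$,
$$
S_N(a,b;z)=\mu^p\,\frac{K\,G(z)}{\Pi(w)}\prod_{j=1}^s\prod_{l=1}^p\frac{(qa_j/w_l)_\infty}{(b_j/w_l)_\infty}\cdot S_N(1/a,\,q/b;\,w).\tag{7}
$$
Here $1/a$ and $q/b$ are taken coordinatewise, and the series on the right has $p$ indices.

Solutions of (6) exist for generic $a,b$ with $B=q^nA$ and generic $\mu/\kappa$. Indeed, the left side of (6) is a theta function of degree $s$, so it is a constant times $\prod\theta(v_ix)$ for some $v$ with $V=A$. One then rescales $(\mu,\kappa)$. Thus (7) has one more free parameter than Kajihara's terminating transformation, which is its limit $\mu\to0$. For $p=1$ the series on the right has one term, so (7) sums an $A_{n-1}$ ${}_8\psi_8$ in which no quotient $a_i/b_j$ is a power of $q$.

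**Corollary 4 (Sears–Slater transformation).** Let $|\rho|<1$, and let $a,b,z$ and $u_1,\dots,u_{s-1}$ be generic. For $M\subseteq\{1,\dots,s-1\}$ with $|M|=n-1$, put $z^M=(u_M,Z/U_M)$. Then
$$
\frac{S(z)}{G(z)}=\sum_M\frac{S(z^M)}{G(z^M)}\prod_{\substack{1\le i\le s-1\\ i\notin M}}\ \prod_{k=1}^n\frac{\theta(z_k/u_i)}{\theta(z^M_k/u_i)}.
$$

The proofs use two cited identities: Gustafson's formula (1) and its case $n=1$, Ramanujan's ${}_1\psi_1$ sum. The latter gives, for $N\ge0$ and the Laurent expansion in $|\rho|<|t|<1$,
$$
[t^{-N}]\ \frac{\theta(\xi t)}{(t,\rho/t)_\infty}=\frac{(\xi\rho,\ q^{N+1}/\xi)_\infty}{(q,\rho)_\infty}\,(q/\xi\rho)_N\,\rho^N.\tag{8}
$$

We realise $\Psi$ as an $n\times n$ minor of an $s\times s$ determinant evaluated by (1), and isolate that minor by integration. Starting from Gustafson's sum in a higher rank is Rosengren's idea [12]. Determinants were used for dimension-changing transformations by Rains [11]. Lemma 5 below is similar in spirit to the residue proof of duality relations in [3].

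## 3. A master identity

Put
$$
r_y(x)=\prod_{i=1}^s\frac{(a_ix)_y}{(b_ix)_y},\qquad f_j(x)=x^j\,\Omega(x)\sum_{y\in\mathbb Z}r_y(x)(q^jt)^y .
$$
For $k\ge0$ we have
$$
\Omega(x)r_k(x)=\prod_i(a_ix)_k\,(q^kb_ix,\ q/a_ix)_\infty,
$$
$$
\Omega(x)r_{-k}(x)=(B/A)^k\prod_i(q/b_ix)_k\,(b_ix,\ q^{k+1}/a_ix)_\infty .
$$
Both products over $i$ are holomorphic and bounded in $k$, locally uniformly in $a,b,x$. Hence the series for $f_j$ converges absolutely and locally uniformly when $|B/A|<|q^jt|<1$, and $f_j$ is holomorphic in $(a,b,x,t)$ there.

Let $D_d(u)=\det(f_{j-1}(u_k))_{j,k=1}^d$. Expanding $\Delta(zq^y)$ as a Vandermonde determinant shows that $\Psi$ converges absolutely for $|\rho|<|t|<1$, and that
$$
D_n(z)=\Delta(z)\prod_k\Omega(z_k)\cdot\Psi(z;t).\tag{9}
$$
In particular, every $S_N$ converges absolutely when $|\rho|<1$.

For $K\ne0$ and $g$ holomorphic on $\mathbb C^*$, define
$$
L_m(g)=\int_{\mathcal C}\frac{x^{-m}g(x)}{Q(x)}\,\frac{dx}{2\pi\mathrm i\,x}.
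$$

**Lemma 5.** Assume that
$$
|b_i|<1<|a_i|\ \text{ for all } i,\qquad |q^{1-s}B/A|<|t|<1.\tag{10}
$$
Then for $0\le j\le m\le s-1$,
$$L_m(f_j)=\frac{\delta_{jm}}{1-q^{-m}B/At}.$$

*Proof.* We integrate termwise over the unit circle. Since $Q(x)=\Omega(x)\prod_i(1-1/a_ix)$, the $y$th term is $(q^jt)^y$ times the mean value on the circle of
$$e_y(x)=\frac{x^{j-m}\,r_y(x)}{\prod_i(1-1/a_ix)}.$$

For $y\ge1$,
$$e_y(x)=(-1)^sA\,x^{s+j-m}\prod_i\frac{(qa_ix)_{y-1}}{(b_ix)_y}.$$
This is holomorphic on $|x|\le1$ and vanishes at $0$, because $s+j-m\ge1$. Its mean value is therefore $0$.

For $y=-k\le0$,
$$e_{-k}(x)=(B/A)^k\,x^{j-m}\prod_i\frac{(q/b_ix)_k}{(1/a_ix)_{k+1}}.$$
This is holomorphic on $|x|\ge1$, including $\infty$. Its mean value is its value at $\infty$, namely $\delta_{jm}(B/A)^k$. Summing the geometric series over $k\geq 0$ proves the lemma. ∎

Define
$$
H(x_1,\dots,x_p)=\theta(AZXt)\,\Delta(x)\,\Pi(x)\prod_{l=1}^p\prod_{k=1}^nx_l\,\theta(z_k/x_l).
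$$
Let $\mathcal LH$ be the result of applying $L_{n+l-1}$ in the variable $x_l$, for $l=1,\dots,p$.

**Proposition 6.** If $K\ne0$ and $|\rho|<|t|<1$, then
$$
\Psi(z;t)=\frac{K\,G(z)}{(t,\rho/t)_\infty}\,\mathcal LH.\tag{11}
$$

*Proof.* First assume (10). Apply (1) and (9) with $s$ variables, taken to be $(z_1,\dots,z_n,x_1,\dots,x_p)$. Using $(x-z_k)(qz_k/x,qx/z_k)_\infty=x\,\theta(z_k/x)$, we obtain
$$
D_s(z,x)=\frac{K\,\Delta(z)\,\Pi(z)}{(t,\ q^{1-s}B/At)_\infty}\,H(x).\tag{12}
$$
By continuity this holds for all $x\in(\mathbb C^*)^p$.

Apply $\mathcal L$ to the left side. Column $n+l$ becomes $\big(L_{n+l-1}(f_{j-1})\big)_{j=1}^s$. By Lemma 5, its entries above the diagonal vanish. The matrix is thus block lower triangular, with triangular lower right block, and
$$
\mathcal LD_s=D_n(z)\prod_{m=n}^{s-1}(1-q^{-m}B/At)^{-1}.
$$
Since $(q^{1-s}B/At)_\infty=(\rho/t)_\infty\prod_{m=n}^{s-1}(1-q^{-m}B/At)$, equation (12) gives
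$$
D_n(z)=\frac{K\,\Delta(z)\,\Pi(z)}{(t,\rho/t)_\infty}\,\mathcal LH.\tag{13}
$$

It remains to remove (10). By Cauchy's theorem $\mathcal LH$ does not depend on the choice of $\mathcal C$, and a given $\mathcal C$ remains valid for nearby parameters. So both sides of (13) are holomorphic in $(a,b,t)$ on
$$\{|\rho|<|t|<1\}\setminus\{K=0\}.$$
The set $\{|\rho|<|t|<1\}\subset(\mathbb C^*)^{2s+1}$ is connected, since it is defined by linear inequalities in the logarithms of the moduli. Removing the zero set of the nonzero holomorphic function $K$ leaves it connected. As (10) defines a nonempty open subset, (13) holds throughout. Now use (9). ∎

**Proof of Theorem 2.** The integrand of $\mathcal LH$ is $\Delta(x)\prod_lx_l^{1-l}$ times a symmetric function of $x$. Averaging over permutations of the $x_l$ replaces this factor by
$$\frac1{p!}\Delta(x)\Delta(1/x)=\frac1{p!}\prod_{l\ne m}(1-x_l/x_m).$$
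Moreover,
$$
\Delta(x)\,\Delta(1/x)\,\Pi(x)=(q)_\infty^p\prod_{l\ne m}(x_l/x_m)_\infty .\tag{14}
$$
Thus (11) becomes (4). Now take the constant term in $t$. This is an integral over a circle, so it commutes with integration over the compact set $\mathcal C^p$. Formula (8) with $N=0$ and $\xi=AZX$ gives (5). ∎

## 4. From the integral to series

Let $\Theta$ be the space of holomorphic functions $g$ on $\mathbb C^*$ satisfying
$$g(qx)=\frac{g(x)}{At\,(-x)^s}.$$
The function $H$ is antisymmetric. As a function of $x_1$, it is a constant multiple of
$$\theta(AZXt)\prod_k\theta(x_1/z_k)\prod_{l>1}\theta(x_1/x_l).$$
Hence $H$ lies in $\Theta$ in each variable.

For $g\in\Theta$ and $n\le m\le s-1$, put
$$
h(x)=\frac{x^{-m}g(x)}{Q(x)},\qquad \phi_\nu(v)=\prod_{j=1}^s\frac{(v/a_j)_\nu}{(qv/b_j)_\nu}.
$$
We have
$$g(x/q)=At(-x/q)^sg(x),\qquad Q(x/q)=Q(x)\prod_j\frac{1-b_jx/q}{1-1/a_jx}.$$
Iterating gives the identity of meromorphic functions
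$$
h(q^{-\nu}x)=h(x)\,\phi_\nu(1/x)\,(q^mAt/B)^\nu\qquad(\nu\in\mathbb Z).\tag{15}
$$
Fix a generic radius $R$. As $\nu\to+\infty$, we have $\phi_\nu(1/x)=O(1)$ and $\phi_{-\nu}(1/x)=O(|q^sA/B|^\nu)$, uniformly on $|x|=R$. Since $n\le m\le s-1$, it follows that
$$
\max_{|x|=R|q|^{-\nu}}|h(x)|=O(|qt/\rho|^\nu),\qquad \max_{|x|=R|q|^{\nu}}|h(x)|=O(|q/t|^\nu).\tag{16}
$$

**Lemma 7.** Let $\Lambda$ be $\mathbb N$ or $\mathbb Z$. Suppose there are distinct $v_1,\dots,v_s$ and constants $\gamma_i$ such that, for all $g\in\Theta$ and $n\le m\le s-1$,
$$
L_m(g)=\sum_{i=1}^s\gamma_i\,g(1/v_i)\sum_{\nu\in\Lambda}(v_iq^\nu)^m\,\phi_\nu(v_i)\,(At/B)^\nu,\tag{17}
$$
with absolutely convergent series. Then
$$
\begin{aligned}
\mathcal LH=(q)_\infty^p\sum_{|I|=p}&\theta(AZt/V_I)\prod_{\substack{i,j\in I\\ i\ne j}}(v_i/v_j)_\infty\prod_{i\in I}\Big(\gamma_i\prod_k\theta(v_iz_k)\Big)\\
&\times\sum_{\nu\in\Lambda^I}\frac{\Delta(v_Iq^\nu)}{\Delta(v_I)}\,(qt/\rho)^{|\nu|}\prod_{i\in I}\phi_{\nu_i}(v_i).
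\end{aligned}\tag{18}
$$

*Proof.* Apply (17) in each variable. This gives a linear combination of the values $H(1/v_{i_1},\dots,1/v_{i_p})$. By antisymmetry, only tuples of distinct indices contribute. Summing over the orderings of a fixed set $I$ produces $H(1/v_I)$ times
$$\det\big((v_iq^{\nu_i})^{n+l-1}\big)_{i\in I,\ 1\le l\le p}=V_I^n\,q^{n|\nu|}\,\Delta(v_Iq^\nu).$$
Now $q^nAt/B=qt/\rho$. By (14),
$$V_I^n\,\Delta(v_I)\,H(1/v_I)=(q)_\infty^p\,\theta(AZt/V_I)\prod_{\substack{i,j\in I\\ i\ne j}}(v_i/v_j)_\infty\prod_{i\in I}\prod_k\theta(v_iz_k).$$
This proves (18). ∎

## 5. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1.** Let $|\rho|<|t|<\min(1,|\rho/q|)$, and first assume $K\neq0$. By the first estimate in (16), $L_m(g)$ is minus the sum of the residues of $h(x)\,dx/x$ at the points $q^{-\nu}/b_i$, $\nu\in\mathbb N$. These poles are at most simple.

Minus the residue at $1/b_i$ is $\gamma_i\,b_i^m\,g(1/b_i)$, where
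$$
\gamma_i^{-1}=(q)_\infty\prod_{j\ne i}(b_j/b_i)_\infty\prod_{j=1}^s(b_i/a_j)_\infty .
$$
By (15), the residue at $q^{-\nu}/b_i$ is that at $1/b_i$ multiplied by $\phi_\nu(b_i)(q^mAt/B)^\nu$. So (17) holds with $v=b$ and $\Lambda=\mathbb N$. Cancelling common factors gives
$$
K\,(q)_\infty^p\prod_{\substack{i,j\in I\\ i\ne j}}(b_i/b_j)_\infty\prod_{i\in I}\Big(\gamma_i\prod_k\theta(b_iz_k)\Big)=C_I .
$$
Hence (11) and (18) give (3).

The numbers $R_I(\nu)$ are bounded in $\nu$, locally uniformly in the parameters, as long as $b_i/b_j\notin q^{\mathbb Z}$ for $i\ne j$. Both sides of (3) are therefore continuous, and (3) also holds when $K=0$.

Finally, take the constant term of (3) on a circle in its annulus of validity. By uniform convergence this may be done termwise. Apply (8) with $N=|\nu|$ and $\xi=AZ/B_I$, so that $\xi\rho=q^{1-n}B_JZ$. The powers combine to $(q/\rho)^N\rho^N=q^N$, and we obtain (2). ∎

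**Proof of Corollary 4.** Fix $Z$ and put $F_z(x)=\prod_k\theta(z_kx)$. This function lies in the $n$-dimensional space $\mathcal T$ of holomorphic solutions on $\mathbb C^*$ of
$$F(qx)=\frac{F(x)}{Z(-x)^n}.$$
By (2), $S(z)/G(z)$ is a linear combination of the products $\prod_{i\in I}F_z(b_i)$, with coefficients that depend on $z$ only through $Z$. So $S(z)/G(z)=\Phi(F_z)$, where $\Phi$ is a homogeneous polynomial of degree $p$ on $\mathcal T$. Such polynomials form a space of dimension $\binom{s-1}{n-1}$.

We now interpolate as in Chung and Yao [1]. The polynomials
$$\Phi_M(F)=\prod_{i\le s-1,\ i\notin M}F(1/u_i)$$
are homogeneous of degree $p$, and there are $\binom{s-1}{n-1}$ of them. If $M'\ne M$, then $\Phi_M(F_{z^{M'}})=0$, because any $i\in M'\setminus M$ contributes a factor $\theta(1)$. For generic $u$ we have $\Phi_M(F_{z^M})\ne0$. Thus the $\Phi_M$ form a basis, and
$$\Phi=\sum_M\frac{\Phi(F_{z^M})}{\Phi_M(F_{z^M})}\,\Phi_M.$$
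Evaluating at $F_z$ proves the corollary. ∎

## 6. Proof of Theorem 3

Here $\rho=q$. Take $|q|<|t|<1$, so that both bounds in (16) tend to $0$. If some $b_i/a_j$ were in $q^{\mathbb Z}$, then $x=1/a_j$ would be a zero of both sides of (6), contrary to the assumption on $v$. Hence $K\ne0$. Put
$$
E(x)=\mu\prod_i\frac{\theta(a_ix)}{\theta(v_ix)},\qquad\text{so that}\qquad 1-E(x)=\kappa\,x^n\prod_i\frac{\theta(b_ix)}{\theta(v_ix)}.
$$
Since $V=W/Z=A$, we have $E(qx)=E(x)$. In particular, $E$ is uniformly bounded on the circles in (16). Its poles are the simple poles $q^{-\nu}/v_i$, $\nu\in\mathbb Z$, and $h$ is holomorphic at these points. Choose $\mathcal C$ to avoid them.

Write $h=hE+h(1-E)$. The first summand has no poles in $P_-$, and the second has none in $P_+$. Shrink the contour to $0$ for the first summand, and expand it to $\infty$ for the second. Let $\iota(u)$ be the winding number of $\mathcal C$ about a pole $u$ of $E$. That pole contributes
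$$
\iota(u)\operatorname{Res}_u\frac{hE}{x}-(1-\iota(u))\operatorname{Res}_u\frac{h(1-E)}{x}=h(u)\operatorname{Res}_u\frac{E(x)}{x}.
$$
By periodicity, the last residue at $u=q^{-\nu}/v_i$ does not depend on $\nu$. It equals
$$-\frac{\mu\prod_j\theta(a_j/v_i)}{(q)_\infty^2\prod_{j\ne i}\theta(v_j/v_i)}.$$
Now use (15), together with $Q(1/v_i)=\prod_j(b_j/v_i,v_i/a_j)_\infty$ and $\theta(a_j/v_i)=-(a_j/v_i)(v_i/a_j,qa_j/v_i)_\infty$. We find that (17) holds with $\Lambda=\mathbb Z$ and
$$
\gamma_i=-\frac{\mu A\,(-v_i)^{-s}}{(q)_\infty^2\prod_{j\ne i}\theta(v_j/v_i)}\prod_{j=1}^s\frac{(qa_j/v_i)_\infty}{(b_j/v_i)_\infty}.
$$
The series in (17) converge absolutely, by the estimates for $\phi_{\pm\nu}$ used in (16).

For $k\le n$ we have $\theta(v_kz_k)=\theta(1)=0$. So only $I=\{n+1,\dots,s\}$ contributes to (18), and $v_I=w$. For this term,
$$\theta(AZt/W)=\theta(t)=(t,\rho/t)_\infty,$$
which cancels the denominator in (11). The inner series in (18) is $\sum_NS_N(1/a,q/b;w)\,t^N$.

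It remains to compute the constant. From $\theta(w_lz_k)=-w_lz_k\,\theta(1/w_lz_k)$ and $AZ=W$ we get
$$
\gamma_{n+l}\prod_k\theta(w_lz_k)=\frac{-\mu W(-w_l)^{-p}}{(q)_\infty^2\prod_{m\ne l}\theta(w_m/w_l)}\prod_{j=1}^s\frac{(qa_j/w_l)_\infty}{(b_j/w_l)_\infty}.
$$
Finally,
$$
\prod_{l=1}^p\big(-\mu W(-w_l)^{-p}\big)=\mu^p,\qquad \frac{(q)_\infty^p\prod_{l\ne m}(w_l/w_m)_\infty}{(q)_\infty^{2p}\prod_{l\ne m}\theta(w_m/w_l)}=\frac1{\Pi(w)}.
$$
Substituting into (11) and comparing coefficients of $t^N$ gives (7). ∎

## 7. The earlier theorems as special cases

**Rosengren's theorem.** Suppose $a_i=q^{m_i}b_i$ for some index $i$, with $m_i\in\mathbb N$. Then $(b_i/a_i)_\infty=0$, so $C_I=0$ unless $i\in I$. When $i\in I$, $R_I(\nu)=0$ unless $\nu_i\le m_i$. If this happens for $d\le p$ indices, at most $\binom{s-d}{n}$ terms of (2) remain.

If it happens for all $i>n$, only $I=\{n+1,\dots,s\}$ remains. Its series terminates, and
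$$
G(z)\,C_I=\prod_{j,k=1}^n\frac{(b_j/a_k,\ qz_j/z_k)_\infty}{(b_jz_k,\ q/a_jz_k)_\infty}\ \prod_{i>n}\prod_{k=1}^n\frac{(q^{-m_i}b_k/b_i)_{m_i}}{(q^{1-m_i}/b_iz_k)_{m_i}}.
$$
Then (2) is exactly [12, Theorem 3.1].

**Schlosser's theorem.** Write $\alpha,\beta_i$ for the parameters called $a,b_i$ in [14]. Take $n=r+1$, $p=1$, $z_{r+1}=1/\alpha$ and
$$
a=\Big(\frac{e_1}{z_1},\dots,\frac{e_r}{z_r},\,f,\,d\Big),\qquad b=\Big(\frac{\alpha q}{\beta_1z_1},\dots,\frac{\alpha q}{\beta_rz_r},\,\frac{\alpha q}{g},\,\frac{\alpha q}{c}\Big).
$$
After eliminating $y_{r+1}$, the series $S$ with $d=\alpha q^2/c$ is Schlosser's series. In that case $a_s=qb_s$, and the surviving sum in (2) has two terms, which form the bracket in his evaluation. Theorems 1 and 2 allow $c$ and $d$ to be independent.

**Kajihara's transformation.** In Theorem 3, fix generic $a,b$ and let $\mu\to0$, with $z_k\to q/b_k$ and $w_l\to b_{n+l}$. In the limit, both series in (7) are supported on nonnegative indices. The case $N=0$ shows that the prefactor tends to $1$. For $N>0$ we obtain Kajihara's terminating Bailey-type transformation, in the form given in [12, §4.2].
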